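\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\eps{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title[Sums of squares with polynomial loss]{Sufficient conditions for a sum of squares that lose only a power of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Fix the number $n$ of variables. We prove that $f_0+\sum_i f_iX_i^{2d}+h$, with $\deg h\le 2d$, is a sum of squares (s.o.s.) as soon as $|h|\le c\,d^{-2n-1-\eps}(f_0+\sum_i f_ix_i^{2d})$ on $\R^n$. This gives a polyhedral cone of s.o.s. polynomials defined by $O(d^n)$ linear inequalities in the coefficients. It loses only a power of $d$, where the criteria of Lasserre, Fidalgo--Kovacec and Ghasemi--Marshall lose an exponential factor. The exponent cannot be lowered below $(n-1)/8$, so the optimal loss is $d^{\Theta(n)}$ for $n\ge2$.
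\end{abstract}
\maketitle

\section{Introduction}
Consider a real polynomial
\begin{equation}\label{form}
f=f_0+\sum_{i=1}^n f_i\,X_i^{2d}+h,\qquad \deg h\le 2d,\quad f_0,\dots,f_n\ge0 .
\end{equation}
Lasserre \cite[Theorem 3]{las} proved that $f$ is a sum of squares (s.o.s.) when $f_0,\dots,f_n$ dominate weighted sums of the absolute values of the coefficients of $h$. Fidalgo and Kovacec \cite{fk} found further conditions of this type, and Ghasemi and Marshall \cite[Theorem 2.3]{gm} gave a common generalization. Sums of binomial squares \cite{am} and of circuit polynomials \cite{idw} give more flexible certificates of nonnegativity. None of these tests sees cancellation between the terms of $h$. As a result they may require $f_0,\dots,f_n$ to be exponentially larger in $d$ than nonnegativity does (Remark \ref{blind}).

In this paper we remove the exponential loss. For fixed $n$, it is enough that $f_0+\sum_if_ix_i^{2d}$ dominate the \emph{values} of $|h|$ by a factor $O(d^{2n+1+\eps})$. This can be tested on a grid, so that one obtains, as in \cite{las}, a polyhedral cone described without additional variables. We also prove that a factor $d^{(n-1)/8-o(1)}$ is necessary. Thus the growth in $d$ is polynomial, with an exponent of order exactly $n$. We do not determine the exponent itself. The multiplicative constant is effective but large, and we have not computed it.

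To our knowledge no subexponential bound was known. The estimates of \cite{bgglt,blek,nie} address fixed degree and many variables. In \cite{ff,kms,ln} the certificate has larger degree than the polynomial to be certified, whereas here $h$ may have full degree $2d$. Around $(1+\sum_iX_i^2)^d$ one can use spherical harmonics \cite{blek,ff}, but that polynomial differs from $1+\sum_iX_i^{2d}$ by an exponential factor.

The proof first bounds $h$ by a Bergman kernel. This step uses extension from the diagonal, a device of complex geometry \cite{del,fin}. The main step compares the Bergman kernel with the essential monomials $X_i^{2d}$ in the s.o.s. order, by localizing it and averaging it over linear maps. The lower bound adapts the mechanism by which Brevig and Perfekt \cite{bp} and Bampouras \cite{bam} disproved Nehari's theorem for Paley--Wiener spaces of curved convex sets.

\section{Criteria for being s.o.s.}
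Let $\cP_k$ be the space of complex forms of degree $k$ in $X_0,\dots,X_n$. For a polynomial $h$ in $X_1,\dots,X_n$ of degree at most $2d$, let $\bar h\in\cP_{2d}$ be its homogenization. It is s.o.s. if and only if $h$ is. We write $|z|$ for the Euclidean norm, $\|z\|=\max_i|z_i|$, and $\|g\|$ for the operator norm associated with the latter. Put
\[S=\{x\in\R^{n+1}:\|x\|=1\},\qquad \|p\|_S=\max_S|p|,\qquad F_k=\sum_{i=0}^nX_i^{2k}.\]
For real forms, $P\preceq Q$ means that $Q-P$ is s.o.s. For $p\in\cP_k$ we regard $|p|^2=(\re p)^2+(\im p)^2$ as a real form. The letters $C,c$ denote positive constants that depend only on $n$, and on $\eps$ where it occurs.

\begin{remark}\label{rules}
We use the following standard rules.

(a) Inequalities $\preceq$ between s.o.s. forms can be multiplied. Since the s.o.s. cone is closed, they can also be integrated.

(b) For binary forms, $P\preceq Q$ if and only if $P\le Q$ pointwise.

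(c) If $\pm p\preceq P$ and $\pm q\preceq Q$ then $\pm pq\preceq PQ$. Indeed $2(PQ\pm pq)=(P+p)(Q\pm q)+(P-p)(Q\mp q)$.

(d) If $v_j=\sum_ic_{ji}u_i$, where $u_i\in\cP_k$ and the matrix $(c_{ji})$ has spectral norm at most $M$, then $\sum_j|v_j|^2\preceq M^2\sum_i|u_i|^2$.
\end{remark}

Two classical facts will be needed.

\begin{lemma}[Hurwitz, Reznick \cite{rez}; see {\cite[Theorem 2.1]{gm}}]\label{amgm}
For $\alpha\in\mathbb N^{n+1}$ with $\sum_i\alpha_i=2d$ one has $\pm X^\alpha\preceq\sum_{i=0}^n\frac{\alpha_i}{2d}X_i^{2d}$. In particular $P\preceq(\sum_\alpha|P_\alpha|)F_d$ for every real form $P$ of degree $2d$.
\end{lemma}

Let $\cG_d\subset S$ be the set of points with all coordinates in $\{\cos\frac{l\pi}{4d}:0\le l\le4d\}$ and some coordinate equal to $1$. It has at most $(n+1)(4d+1)^n$ elements.

\begin{lemma}[\cite{ez}]\label{grid}
For $p\in\cP_{2d}$ one has $\|p\|_S\le2^{n/2}\max_{\cG_d}|p|$.
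\end{lemma}
This is the univariate inequality at Chebyshev nodes, with constant $1/\cos(\pi/4)$, applied to each variable on each face $x_i=1$.

Let $\kappa(n,d)$ be the least number such that
\begin{equation}\label{kappa}
P\preceq\kappa(n,d)\,\|P\|_S\,F_d\qquad\text{for all real forms $P$ of degree $2d$.}
\end{equation}
It is finite by Lemma \ref{amgm}.

\subsection{Conditions with polynomial loss}
Here is the main result.

\begin{theorem}\label{main}
Let $n\ge1$ and $\eps>0$. Then $\kappa(n,d)\le Cd^{2n+1+\eps}$ for all $d\geq1$. Consequently there is $c=c(n,\eps)>0$ such that a polynomial \eqref{form} is s.o.s. whenever
\begin{equation}\label{cond}
|h(x)|\le\frac{c}{d^{2n+1+\eps}}\Big(f_0+\sum_{i=1}^nf_i\,x_i^{2d}\Big)\qquad\forall\,x\in\R^n.
\end{equation}
\end{theorem}
The proof is in \S\ref{pfmain}. The theorem can be turned into linear inequalities and merged with the earlier test. For a polynomial $g=\sum_\alpha g_\alpha X^\alpha$, let $\Delta(g)$ be the set of $\alpha\in\mathbb N^n$ for which $g_\alpha X^\alpha$ is not a square, and put $\alpha_0=2d-\sum_{i\ge1}\alpha_i$.

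\begin{corollary}\label{poly}
There is $C=C(n,\eps)$ with the following property. Let $f=f_0+\sum_{i=1}^nf_iX_i^{2d}+g+h$, where $g,h$ have degree at most $2d$. If
\begin{equation}\label{lin}
f_i\ \ge\sum_{\alpha\in\Delta(g)}|g_\alpha|\,\frac{\alpha_i}{2d}\ +\ C\,d^{2n+1+\eps}\,|\bar h(x)|\qquad(0\le i\le n,\ x\in\cG_d),
\end{equation}
then $f$ is s.o.s.
\end{corollary}
\begin{proof}
Apply Lemma \ref{amgm} to each term of $\bar g$ that is not a square. Apply \eqref{kappa}, Theorem \ref{main} and Lemma \ref{grid} to $-\bar h$. Add the resulting inequalities.
\end{proof}

For $h=0$ this is Lasserre's theorem, in the sharper form of \cite[Corollary 2.5]{gm}. For $g=0$ it is a system of $O(d^n)$ linear inequalities in the coefficients.

\begin{remark}\label{blind}
Take $g=0$ and $f_0=\dots=f_n=M$. If both polynomials $M(1+\sum_iX_i^{2d})\pm h$ are nonnegative, then $M\ge\|\bar h\|_S/(n+1)$. So for \emph{every} $h$, condition \eqref{lin} is within a factor $O(d^{2n+1+\eps})$ of this necessary condition.

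In contrast, the tests of \cite{am,fk,gm,idw,las} are unaffected by changing the sign of a term that has an odd exponent. Let $h=X_1(1-X_1^2)^{d-1}$, so that $\|\bar h\|_S\le1$. A test of that kind which accepts $M(1+\sum_iX_i^{2d})+h$ also accepts $M(1+\sum_iX_i^{2d})-X_1(1+X_1^2)^{d-1}$. Evaluation at $(1,0,\dots,0)$ shows that it needs $M\ge2^{d-2}$.
\end{remark}

There is also a counterpart of the condition in \cite{las} for being s.o.s. up to a constant.

\begin{corollary}
Let $f$ be as in \eqref{form}, let $h_{2d}$ be the part of $h$ of degree $2d$, and let $c$ be as in Theorem \ref{main}. If $|h_{2d}(x)|<c\,d^{-2n-1-\eps}\sum_{i\ge1}f_ix_i^{2d}$ for all $x\ne0$, then $f+M$ is s.o.s. for some $M\ge0$.
\end{corollary}
\begin{proof}
Condition \eqref{cond} holds outside a compact set. It holds everywhere once $f_0$ is increased enough.
\end{proof}

Our last result shows that a power of $d$ must be lost, with an exponent proportional to $n$.

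\begin{theorem}\label{lower}
For $n\ge2$ and $d\ge2$ one has $\kappa(n,d)\ge c\,d^{(n-1)/8}(\log d)^{-n}$. Hence the exponent in \eqref{cond} cannot be replaced by any number smaller than $(n-1)/8$, and
\[\frac{n-1}8\le\liminf_{d\to\infty}\frac{\log\kappa(n,d)}{\log d}\le\limsup_{d\to\infty}\frac{\log\kappa(n,d)}{\log d}\le2n+1.\]
\end{theorem}
The proof is in \S\ref{pflower}.

\section{Proofs}
Throughout, $L=\log d$ and $\ell_k=k\log(3k)$, and psh means plurisubharmonic. We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

\subsection{Auxiliary results}
For $z\in\C^{n+1}\setminus\{0\}$ define Siciak's extremal function and an explicit majorant:
\begin{align*}
\psi(z)&=\sup\{\tfrac1k\log|p(z)|:\ k\ge1,\ p\in\cP_k,\ \|p\|_S\le1\},\\
V(z)&=\log2+\frac1{2\pi}\int_0^{2\pi}\log\|\re(e^{i\theta}z)\|\,d\theta .
\end{align*}
Both increase by $\log|\zeta|$ when $z$ is multiplied by $\zeta\in\C\setminus\{0\}$.

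\begin{lemma}\label{ext}
{\rm(a)} $\log\|z\|\le\psi(z)\le V(z)\le\log(2\|z\|)$, and $V(x)=\log\|x\|$ for real $x$.

{\rm(b)} If $\|z\|=1$ and $\|w-z\|\le\eta\le\frac14$, then $|V(w)-V(z)|$ and $|\psi(w)-\psi(z)|$ are at most $C\eta\log(1/\eta)$. In particular $\psi$ is continuous and psh.

{\rm(c)} $\psi(gz)\le\psi(z)+\log\|g\|$ for every real invertible matrix $g$.
\end{lemma}
\begin{proof}
At $\zeta=e^{-2i\theta}$ we have $z+\zeta\bar z=2e^{-i\theta}\re(e^{i\theta}z)$. So the submean inequality for $\zeta\mapsto\log|p(z+\zeta\bar z)|$ gives $\psi\le V$. The rest of (a), and (c), follow from the definitions.

In (b), $\|\re(e^{i\theta}z)\|\ge|\cos(\theta-\theta_0)|$ for some $\theta_0$. Hence
\[V(w)-V(z)\le\frac1{2\pi}\int_0^{2\pi}\log\Big(1+\frac\eta{|\cos\theta|}\Big)d\theta\le C\eta\log(1/\eta).\]
Choose a complex matrix $g$ with $gz=w$ and $\|g-I\|\le\eta$. By (a) and the last bound at points of $S$, we have $\|p\circ g\|_S\le e^{Ck\eta\log(1/\eta)}\|p\|_S$ for $p\in\cP_k$. Thus $\psi(w)-\psi(z)\le C\eta\log(1/\eta)$. Rescaling and exchanging $z$ and $w$ gives the reverse bounds.
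\end{proof}

We use H\"ormander's estimate on $Y=(\PP^n)^s$, $s\in\{1,2\}$. Sections of $\mathcal O(k_1,\dots,k_s)$ are functions on $(\C^{n+1}\setminus\{0\})^s$, homogeneous of degree $k_i$ in the $i$-th argument. Integrands are evaluated at Euclidean unit vectors, and $Y$ carries the Fubini--Study metric and probability measure.

\begin{lemma}[{\cite[Chapter 5]{dem}}]\label{horm}
Let $\varphi\not\equiv-\infty$ be psh on $(\C^{n+1}\setminus\{0\})^s$, and suppose that it increases by $(k_i+n)\log|\zeta|$ when the $i$-th argument is multiplied by $\zeta$. For every smooth section $\sigma$ of $\mathcal O(k_1,\dots,k_s)$ there is a polynomial $H$, multihomogeneous of degree $(k_1,\dots,k_s)$, with
\[\int_Y|\sigma-H|^2e^{-2\varphi}\le C\int_Y|\bar\partial\sigma|^2e^{-2\varphi}.\]
\end{lemma}
This is the $L^2$ estimate for the canonical bundle twisted by the line bundle of multidegree $(k_i+n+1)_i$. The latter carries the weight $\varphi+\sum_i\log|z_i|$, whose curvature dominates the Fubini--Study form.

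Give $\cP_k$ the Hilbert norm $\|p\|_k^2=\int_{\PP^n}|p|^2e^{-2k\psi}$, so that $\|p\|_k\le\|p\|_S$. For an orthonormal basis $(e_j)$ put
\[K_k=\sum_j|e_j|^2 .\]
This s.o.s. form of degree $2k$ does not depend on the basis. It is invariant under permutations and sign changes of the variables.

\begin{lemma}\label{berg}
For positive integers $k,a,b$:

{\rm(a)} $\|K_k\|_S\le C\ell_k^{2n}$;

{\rm(b)} $K_k\preceq C\,K_k\circ g$ for every real matrix $g$ with $\|g-I\|\le1/(2k)$;

{\rm(c)} $K_{a+b}\preceq C\ell_a^2\,K_aK_b$;

{\rm(d)} $P\preceq C\ell_k\|P\|_S\,K_k$ for every real form $P$ of degree $2k$.
\end{lemma}
\begin{proof}
By Lemma \ref{ext}(b), $k\psi$ varies by $O(1)$ on balls of radius $c/\ell_k$ centred on $S$. The submean inequality in an affine chart gives $|p(x)|^2\le C\ell_k^{2n}\|p\|_k^2$ for $x\in S$, which is (a). By Lemma \ref{ext}(c) and a change of variables, the map $p\mapsto p\circ g^{-1}$ has norm at most $C$. Remark \ref{rules}(d) then gives (b).

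For (c) and (d) we show that every $P\in\cP_{a+b}$ can be written
\begin{equation}\label{diag}
P(w)=H(w,w),\qquad H\in\cP_a\otimes\cP_b,\qquad\|H\|\le C\ell_a\|P\|_{a+b},
\end{equation}
with the Hilbert tensor norm on $H$. Put $\Lambda=|z\wedge w|/(|z||w|)$, $r=c/\ell_a$, and
\begin{align*}
\sigma(z,w)&=\chi(\Lambda/r)\,P(w)\,\big(\langle z,w\rangle/|w|^2\big)^a,\\
\varphi(z,w)&=a\psi(z)+b\psi(w)+n\log|z\wedge w| .
\end{align*}
Then $\sigma$ is a smooth section of $\mathcal O(a,b)$. At unit vectors, $\bar\partial(\langle z,w\rangle/|w|^2)=(z-\langle z,w\rangle w)\cdot d\bar w$ has norm $O(\Lambda)$. Hence $|\bar\partial\sigma|\le Cr^{-2}\Lambda|P(w)|$, with support in $\{\Lambda\le r\}$. On that set $a|\psi(z)-\psi(w)|\le C$. For fixed $w$ we have $\int_{\Lambda\le r}\Lambda^{2-2n}\le Cr^2$, so
\[\int|\bar\partial\sigma|^2e^{-2\varphi}\le Cr^{-2}\|P\|_{a+b}^2 .\]
Let $H$ be given by Lemma \ref{horm}. Since $\Lambda^{-2n}$ is not integrable near any point of the diagonal, the continuous section $\sigma-H$ vanishes there. Since $\Lambda\le1$ and $\|\sigma\|\le C\|P\|_{a+b}$, we obtain \eqref{diag}.

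Thus the multiplication map $\cP_a\otimes\cP_b\to\cP_{a+b}$ has a linear right inverse of norm at most $C\ell_a$, and Remark \ref{rules}(d) gives (c). For (d) take $a=b=k$ and a singular value decomposition $H=\sum_js_j\,p_j\otimes q_j$. Then
\[P=\sum_js_j\re(p_jq_j)\preceq\frac12\sum_js_j(|p_j|^2+|q_j|^2)\preceq\|H\|\,K_k.\qedhere\]
\end{proof}

It remains to compare $K_d$ with $F_d$. We begin with a subexponential bound, to be used in degree $O(\log d)$.

\begin{lemma}\label{subexp}
$K_k\preceq\exp(C\sqrt k\log(3k))\,F_k$ for all $k\ge1$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{mult}
F_bK_a\preceq(2a)^C\,F_{a+b}\qquad\text{if } b\ge na .
\end{equation}
Give the real binary forms of degree $2a$ the supremum norm on $[-1,1]^2$. By Auerbach's lemma they have a basis $u_0,\dots,u_{2a}$ of unit vectors whose dual functionals have norm $1$. Now $|K_a(1,t)|\le\|K_a\|_S\prod_j\max(1,|t_j|)^{2a}$ on $\R^n$. Expanding in one variable at a time, we get
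\[X_0^{2a(n-1)}K_a=\sum_{\nu\in\{0,\dots,2a\}^n}c_\nu\prod_{j=1}^nu_{\nu_j}(X_0,X_j),\qquad|c_\nu|\le\|K_a\|_S .\]
By Remark \ref{rules}(b),(c), each product, with either sign, is $\preceq\prod_j(X_0^{2a}+X_j^{2a})$. Multiplying by $X_0^{2b-2a(n-1)}$ and using Lemmas \ref{amgm} and \ref{berg}(a), we get $X_0^{2b}K_a\preceq(2a)^CF_{a+b}$. By symmetry \eqref{mult} follows.

Next, $K_b\preceq e^{Cb}F_b$. Indeed, Lemma \ref{ext}(a) and Cauchy's inequalities bound the coefficients of $K_b$ by $4^b\|K_b\|_S$, and Lemma \ref{amgm} applies.

Let $a=\lceil\sqrt k\,\rceil$. Write $k=b+ja$ with $1\le b\le(n+1)a$, where $b\ge na$ unless $j=0$. By Lemma \ref{berg}(c), $K_k\preceq(C\ell_a^2)^je^{Cb}F_bK_a^j$. Apply \eqref{mult} $j$ times and use $j\le\sqrt k$.
\end{proof}

The next lemma splits $F_k$ into localized pieces.

\begin{lemma}\label{loc}
Let $k=(n+1)m$ with $m\ge1$. There are $(n+1)(m+1)^n$ squares $G$ of degree $2k$ such that $F_k\preceq(m+1)^n\sum G$. Each satisfies $G\preceq2^nF_k$ and $\|G\|_S\le1$. Moreover each has a centre $x^*\in S$ such that, for $0<\delta<1$,
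\[G(x)\le e^{-m\delta^2/16}\qquad\text{if }x\in S,\ \|x-x^*\|>\delta\text{ and }\|x+x^*\|>\delta .\]
\end{lemma}
\begin{proof}
Let $B_l(s,t)=\binom ml(\frac{s+t}2)^l(\frac{s-t}2)^{m-l}$ for $0\le l\le m$. Then $\sum_lB_l=s^m$, so $s^{2m}\preceq(m+1)\sum_lB_l^2$. Also $\sum_l|B_l|=\max(|s|,|t|)^m$ on $\R^2$. Take the forms
\[G=X_0^{2m}\prod_{j=1}^nB_{l_j}(X_0,X_j)^2,\qquad x^*=\Big(1,\frac{2l_1}m-1,\dots,\frac{2l_n}m-1\Big),\]
and their analogues with another variable in the role of $X_0$. All assertions but the last follow from Remark \ref{rules} and Lemma \ref{amgm}.

For the last one we may assume $x_0\ge0$. If $x_0\le1-\delta/4$ then $G(x)\le e^{-m\delta/2}$. Otherwise $|x_j-x_j^*|>\delta$ for some $j\ge1$. The number $u=|x_0+x_j|/(2\max(x_0,|x_j|))$ is within $3\delta/8$ of $(1+x_j)/2$, so $|u-l_j/m|\ge\delta/8$. By Hoeffding's inequality,
\[|B_{l_j}(x_0,x_j)|\le\binom m{l_j}u^{l_j}(1-u)^{m-l_j}\le e^{-m\delta^2/32}.\qedhere\]
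\end{proof}

Finally we approximate narrow Gaussians by polynomials. The point is that they may be much narrower near $t=1$ than elsewhere.

\begin{lemma}\label{gauss}
Given $\Gamma,\lambda_1>0$, there are $\delta\in(0,\frac1{10})$ and $\lambda_2\ge\lambda_1$ such that the following holds for all large $d$ and all integers $a\ge d/(2n)$. Let $\omega=\lambda\sqrt L/d$ and $b\in\R$, where either
\[\text{\rm(i)}\ \ |b-1|\le4\delta,\ \ \tfrac12\lambda_1\le\lambda\le2\lambda_1,\qquad\text{or}\qquad\text{\rm(ii)}\ \ |b|\le1,\ \ \tfrac12\lambda_2\le\lambda\le2\lambda_2 .\]
Then there is a nonnegative polynomial $w_{b,\omega}$ of degree at most $2a$, continuous in $(b,\omega)$, with
\[|w_{b,\omega}(t)-e^{-(t-b)^2/\omega^2}|\le d^{-\Gamma}(1+t^{2a})\qquad\forall\,t\in\R .\]
\end{lemma}
\begin{proof}
Write $1+t^{2a}=|q(t)|^2$, where $q$ has degree $a$ and all its zeros lie in the lower half-plane. Let $s=\omega\sqrt L$, so that $as\ge\lambda L/(2n)$. Poisson's formula gives
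\[\log|q(u+is)|\ge\frac{as}\pi\int_\R\frac{\log^+|v|}{(v-u)^2+s^2}\,dv\ge0 .\]
Suppose $|u-b|\le\delta$, and let $d$ be so large that $s\le\delta$. In case (i), the denominator is at most $37(v-1)^2$ for $v\in[1+\delta,2]$, so the integral is at least $\frac1{74}\log(1/\delta)$. In case (ii), the range $v\in[2,3]$ contributes at least a positive absolute constant. Hence we can choose $\delta$ and $\lambda_2$ so that, in both cases, $|q(u+is)|\ge d^{\Gamma+1}$ for $|u-b|\le\delta$.

Let $g(\zeta)=e^{-(\zeta-b)^2/(2\omega^2)}$, so that $|g(u+is)|=\sqrt d\,g(u)$. For real $t$, Cauchy's formula reads $g(t)=-\frac1\pi\im\int_{\im\zeta=s}\frac{g(\zeta)}{\zeta-t}\,d\zeta$. Define a real polynomial of degree less than $a$ by
\[r(t)=-\frac1\pi\im\int_{\im\zeta=s}\frac{g(\zeta)}{q(\zeta)}\,\frac{q(\zeta)-q(t)}{\zeta-t}\,d\zeta .\]
For large $d$,
\[\frac{|g(t)-r(t)|}{|q(t)|}\le\frac{\sqrt d}{\pi s}\int_\R\frac{g(u)\,du}{|q(u+is)|}\le C\sqrt d\,\big(d^{-\Gamma-1}+e^{-\delta^2/(4\omega^2)}\big)\le\tfrac13d^{-\Gamma}.\]
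Since $0\le g\le1\le|q|$ on $\R$, we may take $w_{b,\omega}=r^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
Write $\kappa=\kappa(n,d)$. We may assume that $\eps<\frac14$ and that $d$ is large. Put
\[\Gamma=3n+4,\qquad\gamma=\sqrt\Gamma,\qquad\lambda_1=\eps/(4\gamma),\]
and take $\delta,\lambda_2$ from Lemma \ref{gauss}. Then put
\[m=\lceil16\delta^{-2}(\Gamma+4\gamma\lambda_2)L\rceil,\qquad k=(n+1)m,\qquad D=d-k,\qquad a=\lfloor D/n\rfloor .\]
Thus $k=O(L)$ and $a\ge d/(2n)$. Let $K=K_D/\|K_D\|_S$. We claim that every $G$ of Lemma \ref{loc} satisfies
\begin{equation}\label{claim}
GK\preceq L^{n+2}\,\big(d^\eps+d^{-2n-2}\kappa\big)\,F_d .
\end{equation}

By symmetry we may assume that the centre of $G$ has $x_0^*=1$ and all $x_j^*\ge0$. Let
\[Z=\{x\in S:\|x-x^*\|\le\delta\},\qquad J=\{j:x_j^*\ge1-2\delta\}.\]
Put $\omega_j=\lambda_1\sqrt L/d$ for $j\in J$ and $\omega_j=\lambda_2\sqrt L/d$ for $j\notin J$. The product $\Omega=\prod_{j=0}^n\omega_j$ satisfies $1\le\Omega\,d^{n+1}\le CL^{(n+1)/2}$.

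\medskip
$\bullet$ \emph{Averaging.} Let $T=\{\tau\in\R^{n+1}:|\tau_j|\le\gamma\omega_j\sqrt L\ \text{for all }j\}$ and $w(\tau)=\exp(-\sum_j\tau_j^2/\omega_j^2)$. Outside $T$ we have $w\le d^{-\Gamma}$. For $\tau\in T$ define the linear map $g_\tau x=x-\frac{x_0}{1+\tau_0}\tau$. Then $y=g_\tau x$ is equivalent to $x=y+y_0\tau$, and $\|g_\tau-I\|\le2\|\tau\|$. Consider the s.o.s. form
\[A=\frac1\Omega\int_T(K\circ g_\tau)\,\frac{w(\tau)}{1+\tau_0}\,d\tau .\]
On the box $\|\tau\|\le1/(4d)$ we have $w\ge\frac12$, and Lemma \ref{berg}(b) applies. On all of $T$ we have $\|g_\tau\|\le1+2\gamma\lambda_2L/d$. Therefore
\begin{equation}\label{A}
K\preceq L^{n+1}A,\qquad\|A\|_S\le Cd^{4\gamma\lambda_2}.
\end{equation}

\medskip
$\bullet$ \emph{The values of $A$ on $Z$.} Fix $x\in Z$. The substitution $\tau=(x-y)/y_0$ gives $d\tau/(1+\tau_0)=dy/y_0^{n+1}$. Split the integral according to the index $i$ with $|y_i|=\|y\|$. As $\|y-x\|=o(1)$, such an index has $x_i=1-o(1)$, so $i\in J$ and $y_i>0$. In the $i$-th part put $y=x_i\eta$. Then $|\eta_i-1|=|\tau_i|y_0/x_i\le\eps L/(2d)$, so $\eta$ belongs to
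\[R_i=\{\eta\in\R^{n+1}:\ \eta_i=\|\eta\|,\ \ |\eta_i-1|\le\eps L/(2d),\ \ \|\eta-x^*\|\le2\delta\}.\]
In fact the $i$-th part corresponds exactly to those $\eta\in R_i$ for which $(x/x_i-\eta)/\eta_0\in T$. On $R_i$ we have $\frac12\le\eta_0\le2$ and $0\le K(\eta)\le\eta_i^{2D}\le d^\eps$. Adding the rest of $R_i$, where the factor $w$ is at most $d^{-\Gamma}$, we obtain
\begin{equation}\label{Aval}
A(x)=\sum_{i\in J}\frac{x_i^{2D}}\Omega\int_{R_i}\phi_i(\eta)\prod_{j\ne i}\exp\Big(-\frac{(x_j/x_i-\eta_j)^2}{\eta_0^2\omega_j^2}\Big)d\eta+O(d^{n+1+\eps-\Gamma})
\end{equation}
uniformly on $Z$. Here
\[\phi_i(\eta)=K(\eta)\,\eta_0^{-n-1}\exp\Big(-\frac{(1-\eta_i)^2}{\eta_0^2\omega_i^2}\Big),\qquad0\le\phi_i\le Cd^\eps .\]

\medskip
$\bullet$ \emph{Replacing the Gaussians by binary forms.} Fix $i\in J$. The set $R_i$ lies in the box $\prod_jI_j$, where
\[I_i=\Big[1-\frac{\eps L}{2d},1+\frac{\eps L}{2d}\Big],\qquad I_j=\begin{cases}[1-4\delta,1+4\delta]&\text{if }j\in J\setminus\{i\},\\ [-1,1]&\text{if }j\notin J.\end{cases}\]
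For $\eta$ in this box and $j\ne i$, Lemma \ref{gauss} provides a nonnegative binary form $W_{j,\eta}=X_i^{2a}\,w_{\eta_j,\eta_0\omega_j}(X_j/X_i)$. Define a form of degree $2D$ by
\[A_i=\frac{X_i^{2D-2an}}\Omega\int_{R_i}\phi_i(\eta)\prod_{j\ne i}W_{j,\eta}\,d\eta .\]
By \eqref{Aval} and Lemma \ref{gauss}, $|A-\sum_iA_i|\le Cd^{n+1+\eps-\Gamma}$ on $Z$, and hence on $-Z$. On $S$ we have $0\le W_{j,\eta}\le3$, so $\|A_i\|_S\le Cd^{n+1+\eps}$. On $S\setminus(Z\cup-Z)$ we have $G\le d^{-\Gamma-4\gamma\lambda_2}$. Together with \eqref{A}, these bounds give
\begin{equation}\label{err}
\Big\|G\Big(A-\sum_{i\in J}A_i\Big)\Big\|_S\le Cd^{n+1+\eps-\Gamma}\le d^{-2n-2}.
\end{equation}

To bound $A_i$ in the order $\preceq$, replace $\phi_i$ by $Cd^\eps$ and $R_i$ by the box. This is allowed because $\prod_jW_{j,\eta}$ is s.o.s. The Gaussian approximated by $W_{j,\eta}$ has width at most $2\omega_j$, and $d^{-\Gamma}\le\omega_j$. Hence
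\[\int_{I_j}W_{j,\eta}\,d\eta_j\le C\omega_j\,(X_i^{2a}+X_j^{2a})\qquad(j\ne i)\]
pointwise, and so also in the order $\preceq$ by Remark \ref{rules}(b). The form $W_{j,\eta}$ depends on $\eta$ only through $\eta_0$ and $\eta_j$. Integrate first over the $\eta_j$ with $j\notin\{0,i\}$ and then over the remaining variables, and use $|I_i|\le C\sqrt L\,\omega_i$. With Lemma \ref{amgm} this gives
\[A_i\preceq Cd^\eps\sqrt L\,X_i^{2D-2an}\prod_{j\ne i}(X_i^{2a}+X_j^{2a})\preceq Cd^\eps\sqrt L\,F_D .\]
Since $G\preceq2^nF_k$, we get $GA_i\preceq Cd^\eps\sqrt L\,F_d$. Now apply \eqref{kappa} to the form in \eqref{err}. This yields $GA\preceq(Cd^\eps\sqrt L+d^{-2n-2}\kappa)F_d$, and \eqref{A} gives \eqref{claim}.

\medskip
$\bullet$ \emph{Conclusion.} Since $k=O(\log d)$, Lemmas \ref{berg}(a),(c), \ref{subexp} and \ref{loc} give
\[K_d\preceq C\ell_k^2K_kK_D\preceq d^{o(1)}F_kK_D\preceq d^{2n+o(1)}\sum_GGK .\]
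The sum has $d^{o(1)}$ terms. By \eqref{claim} and Lemma \ref{berg}(d),
\[\kappa\le d^{2n+1+o(1)}\big(d^\eps+d^{-2n-2}\kappa\big).\]
As $\kappa$ is finite, the last term can be absorbed for large $d$. Thus $\kappa\le d^{2n+1+\eps+o(1)}$. Since $\eps$ is arbitrary, the first assertion is proved.

For the second, closedness of the s.o.s. cone lets us assume all $f_i>0$. After homogenizing and rescaling the variables we may assume all $f_i=1$. If $c$ is small enough, \eqref{cond} gives $\|\bar h\|_S\le1/\kappa$. Then $-\bar h\preceq F_d$ by \eqref{kappa}. \qed

\subsection{Proof of Theorem \ref{lower}}\label{pflower}
We need one more property of $V$. It is in the spirit of the extremal ellipses of \cite{blm}. We use it only as a tool and claim no priority for it.

\begin{lemma}\label{psh}
The function $V$ is psh on $\C^{n+1}\setminus\{0\}$.
\end{lemma}
\begin{proof}
By uniform approximation we may replace $\|\cdot\|$ in the definition of $V$ by the smooth norm $N(x)=(\sum_ix_i^{2k})^{1/2k}+|x|/k$. The new function $V$ is continuous, as in Lemma \ref{ext}(b).

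For real $x\ne0$, choose a real linear form $l$ with $|l|\le N$ and $l(x)=N(x)$. Then $V\ge\log|l|$ everywhere, with equality on $\C x$. So the submean inequality holds at the points of $\C x$.

At any other point $z$, the curve $x(\theta)=\re(e^{i\theta}z)$ is an ellipse spanning a real plane $\Pi$. There $V$ is smooth, and its Levi matrix is $\frac1{8\pi}\int_0^{2\pi}\nabla^2\log N(x(\theta))\,d\theta$. This matrix is real, so it suffices to test it on a real vector $v$. As functions of $\theta$, put
\[r=N(x),\qquad b=\nabla N(x)\cdot v,\qquad Q=\big(r\,\nabla^2N(x)(x',x')\big)^{-1}>0 .\]
By Cauchy--Schwarz, $\nabla^2\log N(x)(v,v)\ge Qb'^2-b^2/r^2$.

Since $b(\theta+\pi)=-b(\theta)$, the function $b$ has a zero $\theta_0$. Choose $v_0\in\Pi\setminus\{0\}$ such that $b_0=\nabla N(x)\cdot v_0$ also vanishes at $\theta_0$. By strict convexity, $b_0$ has no zero in $(\theta_0,\theta_0+\pi)$. Write $v_0=\mu x+\lambda x'$. From $x''=-x$ we get $\lambda'=-\mu$. Also $b_0=\mu r+\lambda r'$ and $Qb_0'=\lambda/r$. Hence $(Qb_0')'=-b_0/r^2$. So the zeros of $b_0$ are simple, and Picone's identity holds:
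\[Qb'^2-b^2/r^2=Qb_0^2\big((b/b_0)'\big)^2+\big(Qb_0'b^2/b_0\big)'.\]
The integral of this over the period $[\theta_0,\theta_0+\pi]$ is nonnegative, because the boundary terms vanish.
\end{proof}

We turn to the theorem. Since $\kappa=\kappa(n,d)\ge1$, we may assume that $d$ is large.

\medskip
$\bullet$ \emph{A curved convex function.} Fix $a\in\R^n$ with $-1<a_1<\dots<a_n<1$. For $z=t+iy\in\C^n$ put
\begin{align*}
v(z)&=V(1,a+z)=\frac1\pi\int_\R\log^+\|a+t+sy\|\,\frac{ds}{1+s^2},\\
\rho(y)&=\frac1\pi\int_\R\log^+\|a+sy\|\,\frac{ds}{s^2}.
\end{align*}
The first formula comes from the substitution $s=-\tan\theta$. The function $\rho$ is positively homogeneous and $c|y|\le\rho(y)\le C|y|$. Moreover
\begin{equation}\label{taylor}
|v(z)-\rho(y)|\le C_0|z|^2\qquad\forall\,z\in\C^n .
\end{equation}
Indeed, if $|t|\le c$, both integrands vanish for $|s||y|\le c$. Removing $t$ then costs $O(|t||y|)$. Changing the kernel costs $O(|y|^2)$, since $\log^+\|a+sy\|\le|s||y|$ and $s^2(1+s^2)\ge2|s|^3$. If $|t|>c$, both $v(z)$ and $\rho(y)$ are $O(|z|^2)$.

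By \eqref{taylor} and Lemma \ref{psh}, $\rho(\im z)=\lim_{R\to\infty}Rv(z/R)$ is psh. Hence $\rho$ is convex.

Let $y$ be near the point $y^*$ with $y_j^*=(1-a_j^2)^{1/2}$. Put $a_0=-1$, $a_{n+1}=1$ and $y_0=y_{n+1}=0$. The substitution $u=1/s$ gives
\[\pi\rho(y)=\int_\R\log\frac{E(u)}{|u|}\,du,\qquad E(u)=\max_{0\le j\le n+1}(a_ju+y_j)>0 .\]
The numbers $u_j=(y_j-y_{j+1})/(a_{j+1}-a_j)$, $0\le j\le n$, are strictly increasing, by strict concavity of $(1-s^2)^{1/2}$. They are the break points of $E$, so $\pi\partial_j\rho=\int_{u_{j-1}}^{u_j}(a_ju+y_j)^{-1}du$. Thus $\rho$ is smooth near $y^*$, and its Hessian is tridiagonal with $\partial_j\partial_{j+1}\rho<0$. By homogeneity the Hessian annihilates $y$. Therefore
\[\nabla^2\rho(y)(w,w)=\sum_{j=1}^{n-1}|\partial_j\partial_{j+1}\rho|\,y_jy_{j+1}\Big(\frac{w_j}{y_j}-\frac{w_{j+1}}{y_{j+1}}\Big)^2 .\]
So $\rho$ is strongly convex on a small ball about $y^*$ in the hyperplane $y_1=y_1^*$.

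In this ball choose points $y^1,\dots,y^N$ at mutual distance at least $\eta=d^{-1/4}L^2$, with $c\eta^{1-n}\le N\le C\eta^{1-n}$. Put $r=d^{-1/2}/L$. Then
\begin{equation}\label{sep}
dr\big(\rho(y^\nu+y^{\nu'})-\rho(y^\nu)-\rho(y^{\nu'})\big)\le-c\,dr\eta^2=-cL^3\qquad(\nu\ne\nu').
\end{equation}
For $h\in\cP_{2d}$ define
\[\Phi(h)=\sum_{\nu=1}^Ne^{-2dr\rho(y^\nu)}\,d^{n/2}\int_{|t|\le d^{-1/2}}|h(1,a+t+iry^\nu)|\,dt .\]

\medskip
$\bullet$ \emph{Every $h\in\cP_{2d}$ satisfies $\Phi(h)\le C\kappa\|h\|_S$.} Let $\|h\|_S=1$. The four forms $\kappa F_d\pm\re h$ and $\kappa F_d\pm\im h$ are s.o.s. Let $p=(p_j)$ list all the real forms that are squared in their decompositions. Then $\sum_jp_j^2=4\kappa F_d$, and $|h|\le\sum_j|p_j|^2$ at every complex point. Lemma \ref{ext}(a), applied to linear combinations of the $p_j$, gives $|p(1,a+z)|^2\le C\kappa e^{2dv(z)}$.

Let $P(z)=p(1,a+z)\,e^{-(C_0+1)d\,z\cdot z}$, where $z\cdot z=\sum_jz_j^2$. By Plancherel's theorem there is a positive measure $\mu$ on $\R^n$ with
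\[d^{n/2}\int_{\R^n}|P(t+iy)|^2dt=\kappa\int e^{\xi\cdot y}\,d\mu(\xi)\qquad\forall\,y\in\R^n .\]
By \eqref{taylor},
\begin{equation}\label{lap}
\int e^{\xi\cdot y}\,d\mu(\xi)\le C\exp\big(2d\rho(y)+Cd|y|^2\big).
\end{equation}
Put $U_\nu(\xi)=\exp(r\,\xi\cdot y^\nu-2dr\rho(y^\nu))$. The Gaussian factor of $P$ has modulus at least $c$ at the points that occur in $\Phi$. Hence $\Phi(h)\le C\kappa\int\sum_\nu U_\nu\,d\mu$.

Let $q=\lceil L\rceil$ and expand $(\sum_\nu U_\nu)^q$. To each term apply \eqref{lap} with $y=r(y^{\nu_1}+\dots+y^{\nu_q})$, for which $d|y|^2\le C$. Each of the $N$ terms with equal indices has integral at most $C$. By \eqref{sep} and subadditivity of $\rho$, every other term has integral at most $Ce^{-cL^3}$, and there are at most $N^q\le e^{CL^2}$ of these. So $\int(\sum_\nu U_\nu)^qd\mu\le CN$. As $\mu(\R^n)\le C$, H\"older's inequality gives $\int\sum_\nu U_\nu\,d\mu\le CN^{1/q}\le C$.

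\medskip
$\bullet$ \emph{Forms with large $\Phi$.} Fix $\nu$ and let $\xi=\nabla\rho(y^\nu)$. Then $\xi\cdot y\le\rho(y)$ for all $y$, with equality at $y^\nu$. Put $R=d^{-1/2}L$ and
\[g(z)=\exp\big(-2id(1-C_1R)\,\xi\cdot z-(2C_0+1)d\,z\cdot z\big).\]
If the constant $C_1$ is large enough, then for $|z|\le R$ inequality \eqref{taylor} gives
\[\log|g(z)|-2dv(z)\le-2C_1dR\rho(y)-d|t|^2+(4C_0+1)d|y|^2\le-d|z|^2 .\]
Let $\sigma$ be the section of $\mathcal O(2d)$ with $\sigma(1,a+z)=\chi(|z|/R)g(z)$, extended by zero. Then $|\sigma|e^{-2dV}\le1$ and $|\bar\partial\sigma|e^{-2dV}\le CR^{-1}e^{-L^2/4}$. Apply Lemma \ref{horm} with $\varphi=2dV+n\log|\cdot|$, which is psh by Lemma \ref{psh}. We get $h_\nu\in\cP_{2d}$ with
\[\int_{\PP^n}|\sigma-h_\nu|^2e^{-4dV}\le e^{-L^2/3}.\]
On balls of radius $d^{-2}$ the function $dV$ varies by $O(1)$. The submean inequality for $h_\nu$ on such balls gives $\|h_\nu\|_S\le C$. The section $\sigma-h_\nu$ is holomorphic for $|z|<R/2$, so the same inequality gives $|\sigma-h_\nu|e^{-2dV}=o(1)$ for $|z|\le R/4$.

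Now let $z=t+iry^\nu$ with $|t|\le d^{-1/2}$. Since $dRr=1$, both $|g(z)|$ and $e^{2dv(z)}$ are within constant factors of $e^{2dr\rho(y^\nu)}$. Hence $|h_\nu(1,a+z)|\ge c\,e^{2dr\rho(y^\nu)}$.

Finally let $h=\sum_\nu\pm h_\nu$ with independent uniform signs. At each point $\mathbb E|h|\ge|h_\nu|$ for every $\nu$, so $\mathbb E\,\Phi(h)\ge cN$. By Lemma \ref{grid} and Hoeffding's inequality, $\mathbb E\|h\|_S\le C\sqrt{NL}$. Since $\Phi(h)\le C\kappa\|h\|_S$, we conclude that
\[\kappa\ge c\sqrt{N/L}\ge c\,d^{(n-1)/8}L^{-n}.\]
If \eqref{cond} were sufficient with an exponent $e$, then $\kappa\le Cd^{e}$, because $|P|\le\|P\|_SF_d$ pointwise for every real form $P$ of degree $2d$. Hence $e\ge(n-1)/8$. The upper limit is given by Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{am} A. A. Ahmadi and A. Majumdar, DSOS and SDSOS optimization: more tractable alternatives to sum of squares and semidefinite optimization, SIAM J. Appl. Algebra Geom. 3 (2019), 193--230.
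\bibitem{bam} K. Bampouras, On the failure of the Nehari theorem for Paley--Wiener spaces, arXiv:2303.01208.
\bibitem{bgglt} V. Bhattiprolu, M. Ghosh, V. Guruswami, E. Lee and M. Tulsiani, Weak decoupling, polynomial folds, and approximate optimization over the sphere, arXiv:1611.05998.
\bibitem{blek} G. Blekherman, Volumes of nonnegative polynomials, sums of squares and powers of linear forms, arXiv:math/0402158.
\bibitem{bp} O. F. Brevig and K.-M. Perfekt, The Nehari problem for the Paley--Wiener space of a disc, arXiv:2203.04653.
\bibitem{blm} D. M. Burns, N. Levenberg and S. Ma`u, Extremal functions for real convex bodies, Ark. Mat. 53 (2015), 203--236.
\bibitem{dem} J.-P. Demailly, Analytic Methods in Algebraic Geometry, International Press, 2012.
\bibitem{del} J.-P. Demailly, L. Ein and R. Lazarsfeld, A subadditivity property of multiplier ideals, Michigan Math. J. 48 (2000), 137--156.
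\bibitem{ez} H. Ehlich and K. Zeller, Schwankung von Polynomen zwischen Gitterpunkten, Math. Z. 86 (1964), 41--44.
\bibitem{ff} K. Fang and H. Fawzi, The sum-of-squares hierarchy on the sphere and applications in quantum information theory, Math. Program. 190 (2021), 331--360.
\bibitem{fk} C. Fidalgo and A. Kovacec, Positive semidefinite diagonal minus tail forms are sums of squares, Math. Z. 269 (2011), 629--645.
\bibitem{fin} S. Finski, On the metric structure of section ring, arXiv:2209.03853.
\bibitem{gm} M. Ghasemi and M. Marshall, Lower bounds for polynomials using geometric programming, SIAM J. Optim. 22 (2012), 460--473.
\bibitem{idw} S. Iliman and T. de Wolff, Amoebas, nonnegative polynomials and sums of squares supported on circuits, Res. Math. Sci. 3 (2016), article 9.
\bibitem{kms} I. Klep, V. Magron and M. Sch\"otz, The effective Lasserre's perturbative Positivstellensatz, arXiv:2603.13954.
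\bibitem{las} J. B. Lasserre, Sufficient conditions for a real polynomial to be a sum of squares, Arch. Math. 89 (2007), 390--398.
\bibitem{ln} J. B. Lasserre and T. Netzer, SOS approximations of nonnegative polynomials via simple high degree perturbations, Math. Z. 256 (2007), 99--112.
\bibitem{nie} J. Nie, Sum of squares methods for minimizing polynomial forms over spheres and hypersurfaces, Front. Math. China 7 (2012), 321--346.
\bibitem{rez} B. Reznick, Forms derived from the arithmetic-geometric inequality, Math. Ann. 283 (1989), 431--464.
\end{thebibliography}
\end{document}
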